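# Exact moduli of continuity of some shot noise series and of harmonizable stable random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the bounds of Biermé and Lacaux on the modulus of continuity of conditionally sub-Gaussian series, and obtain the optimal logarithmic factor for shot noise series. For harmonizable $\alpha$-stable fields with stationary increments, with any spectral measure and any $\alpha\in(0,2)$, we give a necessary and sufficient condition for a function to be a uniform modulus of continuity. For operator scaling fields, we compute the almost sure upper limit of the modulus of continuity divided by $h^HL(h)$, for every slowly varying $L$. This answers two questions of Ayache and Xiao. For $\alpha\ge1$ we also find the exact lower limit.

**Keywords:** integral test; LePage series; modulus of continuity; operator scaling; stable random fields.

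## 1. Introduction

Sample paths of stable random fields are usually studied through LePage series
$$S(x)=\sum_{n\ge1}T_n^{-1/\alpha}V_n(x)g_n,$$
where the $T_n$ are the arrival times of a unit rate Poisson process. Conditioning on $(T_n,V_n)$ gives a Gaussian or sub-Gaussian field. Kôno and Maejima [11] used this idea to show that the harmonizable fractional stable motion (HFSM) of index $H$ has the uniform modulus $h^H|\log h|^{1/\alpha+1/2+\varepsilon}$. Biermé and Lacaux extended that bound to operator scaling fields [3], and then derived it from general theorems on conditionally sub-Gaussian and shot noise series [4].

The term $1/2$ in the exponent is not needed. Using wavelets, Ayache and Boutard [1] removed it for $\alpha<1$. Ayache and Xiao [2] removed it for the HFSM with $1\le\alpha<2$, and showed that $h^H|\log h|^{1/\alpha}$ is not a modulus. They asked whether some slowly varying $L$ makes $h^HL(h)$ an exact modulus and, if not, whether an integral test decides the matter. The problem of the exact modulus is also raised in [16].

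We first refine the general theorems of [4], replacing the factor $|\log h|^{1/2}$ for shot noise series by
$$\ell_\alpha(h)=\begin{cases}(\log 1/h)^{1-1/\alpha},&1<\alpha<2,\\ \log\log 1/h,&\alpha=1,\\ 1,&0<\alpha<1.\end{cases}$$
For a fixed index, factors of this kind go back to Marcus and Pisier [13] and Marcus and Rosiński [14]. We then separate the median of the modulus of continuity from its fluctuations, which come from single large terms of the series. This yields our two main results.

Theorem 5.1 characterizes the uniform moduli of a harmonizable field by one integral condition and one entropy condition. For the Euclidean distance it covers all moduli and all spectral measures. Theorem 5.2 shows that the modulus of continuity $w_X$ of a harmonizable operator scaling field satisfies, for every slowly varying $L$, almost surely,
$$\limsup_{h\to0}\frac{w_X(h)}{h^HL(h)}=\begin{cases}+\infty&\text{if }\int_0L(h)^{-\alpha}\frac{dh}h=\infty,\\[4pt] c_*\limsup\limits_{h\to0}\dfrac{\ell_\alpha(h)}{L(h)}&\text{otherwise,}\end{cases}\tag{1}$$
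with an explicit constant $c_*$.

Section 2 contains notation and a concentration inequality. Sections 3 and 4 deal with conditionally sub-Gaussian series and shot noise series. Harmonizable fields are studied in Section 5. Proofs are gathered in the Appendices.

## 2. Preliminaries

### 2.1. Moduli of continuity

Let $K\subset\mathbb R^d$ be a compact box. Let $\rho$ be a continuous quasi-metric: it is symmetric, vanishes exactly on the diagonal, and $\rho(x,z)\le\kappa(\rho(x,y)+\rho(y,z))$ for some $\kappa\geq1$. We assume that $\rho(x,y)\le c|x-y|^{\underline H}$ on $K$ for some $\underline H>0$, and set
$$w_f(h)=\sup\{|f(x)-f(y)|:\ x,y\in K,\ \rho(x,y)\le h\}.$$
Regular and slow variation are understood at $0$. Such functions are taken measurable and bounded away from $0$ and $\infty$ on compact subsets of $(0,1]$. If $\omega$ is regularly varying with positive index, Potter's bounds give
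$$\sum_{j\ge k}\omega(2^{-j})\le C\omega(2^{-k}).\tag{2}$$
We write $p=\alpha/2$ and $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$.

### 2.2. Concentration of stable series

A *stable series* is a series $S=\sum_nT_n^{-1/\alpha}V_n$, where $0<\alpha<2$ and the $V_n$ are i.i.d. symmetric continuous fields, independent of $(T_n)$, with $\mathbb E|V_1(x)|^\alpha<\infty$ for all $x$. If $S$ has a continuous version, the series converges uniformly almost surely [17].

The next inequalities are versions, for general seminorms, of those in [9] and [6]. They are proved by the same truncation.

**Proposition 2.1.** *Let $S$ be a uniformly convergent stable series and $\|\cdot\|:C(K)\to[0,\infty]$ a lower semicontinuous seminorm. Set $\Lambda=\mathbb E\|V_1\|^\alpha$.*

1. *$\mathbb P(\|S\|<\infty)$ is $0$ or $1$, and in the second case $\Lambda<\infty$.*
2. *Assume that $\|S\|<\infty$ a.s. Let $M$ be a median of $\|S\|$ and let $s>0$ satisfy $s^\alpha\ge\Lambda$. Then for all $x>0$,*
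$$\mathbb P\big(\big|\|S\|-M\big|>xs\big)\le C_\alpha x^{-\alpha},\tag{3}$$
$$\mathbb P\big(\|S\|<M-C_\alpha(1+x)s\big)\le(1+x)^{-x/2}.\tag{4}$$

*Proof.* See Appendix A.

## 3. Conditionally sub-Gaussian series

**Assumption 1.** The $g_n$ are independent symmetric complex variables with $\mathbb Ee^{\Re(\bar zg_n)}\le e^{|z|^2/2}$ for all $z\in\mathbb C$. The $W_n$ are continuous random fields on $K$, independent of $(g_n)$, and $\sum_n|W_n(x)|^2<\infty$ a.s. for each $x$.

Let $S_N=\sum_{n\le N}W_ng_n$. Following an idea used in [13] and [15], we bound some terms absolutely and keep the sub-Gaussian estimate for the others. Let $A_j$, $j\geq1$, be finite random sets of integers such that $((W_n),(A_j))$ is independent of $(g_n)$, and put
$$\Theta_j=\sum_{n\in A_j}|g_n|\,w_{W_n}(2^{-j})+\sqrt j\sup_{\rho(x,y)\le2^{-j}}\Big(\sum_{n\notin A_j}|W_n(x)-W_n(y)|^2\Big)^{1/2}.$$

**Theorem 3.1.** *Under Assumption 1, there are constants $C$ and $k_0$, depending only on $(K,\rho)$, such that almost surely, for all large $k$,*
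$$\sup_Nw_{S_N}(2^{-k})\le C\sum_{j\ge k-k_0}\Theta_j.$$
*On the event where the right-hand side is finite for some $k$, $(S_N)$ almost surely converges uniformly.*

*Proof.* See Appendix B.

Taking $A_j=\emptyset$, on each box of a countable family, gives back Theorem 3.1 of [4].

## 4. Shot noise series

### 4.1. Series with a variable index

Here $K\subset[a,b]\times\mathbb R^{d-1}$ with $[a,b]\subset(0,2)$. For $x=(\alpha,u)\in K$, let $S_N(x)=\sum_{n\le N}T_n^{-1/\alpha}V_n(x)g_n$. The $V_n$ are i.i.d. continuous fields, $(g_n)$ is as in Assumption 1, and the three sequences are independent.

**Theorem 4.1.** *Let $\omega$ be regularly varying with positive index, and set $Y_n=\sup_K|V_n|+\sup_{h\le1}w_{V_n}(h)/\omega(h)$. Assume that $\mathbb EY_1^{b'}<\infty$ for some $b'>b$; if $a=b$, then $b'=b$ is enough. Almost surely, $(S_N)$ converges uniformly and there is a finite $C$ such that*
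$$\sup_N|S_N(x)-S_N(y)|\le C\big(\omega(h)\ell_b(h)+|\alpha-\alpha'|\big)$$
*for all $x=(\alpha,u)$ and $y=(\alpha',u')$ with $h=\rho(x,y)$ small enough.*

*Proof.* See Appendix C.1.

The hypotheses of Theorem 4.2 of [4] imply ours with $\omega(h)=h^\beta\log^\eta(1+1/h)$. Its factor $|\log h|^{1/2}$ is therefore replaced by $\ell_b(h)$, which is of smaller order for every $b<2$.

**Remark 4.1.** The factor $\ell_b$ is optimal. On $[0,1]$, take $a=b$, $0<\beta<1$, Rademacher $g_n$, and
$$V_n(u)=\sum_{j\geq0}2^{-j\beta}\sum_{0\le i<2^j}\epsilon_{n,j,i}\Delta(2^ju-i),$$
where $\Delta$ is the Faber–Schauder hat function and the $\epsilon_{n,j,i}$ are independent signs. The $\beta$-Hölder norm of $V_n$ is bounded by a constant. Given $(T_n)$, the $2^j$ Faber–Schauder coefficients of $S$ of level $j$ are independent. Each is at least $2^{-j\beta}\sum_{n\le j/2}T_n^{-1/b}$ with probability at least $2^{-j/2-1}$. By the Borel–Cantelli lemma, $\liminf_{h\to0}w_S(h)/(h^\beta\ell_b(h))>0$ a.s.

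### 4.2. An integral test for stable series

The supremum over scales can be taken out of the moment condition. Let $M(h)$ denote the smallest median of $w_S(h)$.

**Theorem 4.2.** *Let $S$ be a stable series such that $\mathbb E\,w_{V_1}(h)^\alpha\le\omega(h)^\alpha$ for small $h$, where $\omega$ is regularly varying with positive index.*

1. *The series converges uniformly a.s., and $M(h)=O(\omega(h)\ell_\alpha(h))$.*
2. *If $L$ is slowly varying and $\int_0L(h)^{-\alpha}\,dh/h<\infty$, then almost surely*
$$\limsup_{h\to0}\frac{w_S(h)}{\omega(h)L(h)}=\limsup_{h\to0}\frac{M(h)}{\omega(h)L(h)}.$$
*If moreover $L$ is monotone, both sides are zero.*

*Proof.* See Appendix C.2.

## 5. Applications to harmonizable fields

### 5.1. Arbitrary spectral measures

Let $E$ be a real $d\times d$ matrix whose eigenvalues have positive real parts. Let $a_1$ be the smallest of these real parts and $q=\operatorname{trace}E$. Let $\tau$ be continuous, even, positive outside $0$, and such that $\tau(r^Eu)=r\tau(u)$ for $r>0$. Let $\tau^*$ be such a function for $E^t$. From now on $K$ has non-empty interior and $\rho(u,u')=\tau(u-u')$. This $\rho$ satisfies the conditions of Section 2.1; see [4, 5].

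Let $\mu$ be a measure on $\mathbb R^d\setminus\{0\}$ with $\int\min(1,|\xi|)^\alpha d\mu<\infty$. Let $(r_n,\xi_n,\theta_n)$ be a Poisson process on $(0,\infty)\times\mathbb R^d\times[0,2\pi)$ with intensity $dr\,\mu(d\xi)\,d\theta/2\pi$, and set
$$X(u)=\Re\sum_nr_n^{-1/\alpha}e^{i\theta_n}\big(e^{i\langle u,\xi_n\rangle}-1\big).\tag{5}$$
We enumerate the points as $r_n=T_n\varphi(\xi_n)$, where $\varphi>0$ and the $\xi_n$ are i.i.d. with law $\varphi\,d\mu$. Then (5) is a stable series. Up to a constant factor, it represents $\Re\int(e^{i\langle u,\xi\rangle}-1)M_\alpha(d\xi)$, where $M_\alpha$ is a complex isotropic $\alpha$-stable measure with control measure $\mu$.

For $m\in L^\alpha(\mu)$, let $N(m,\varepsilon)$ be the covering number of $K$ by balls of radius $\varepsilon$ for the pseudo-metric
$$d_m(u,u')=\Big(\int|m(\xi)|^\alpha\,\big|e^{i\langle u-u',\xi\rangle}-1\big|^\alpha\mu(d\xi)\Big)^{1/\alpha}.$$
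Define
$$J(m)=\begin{cases}\int_0^\infty(\log N(m,\varepsilon))^{1-1/\alpha}d\varepsilon,&\alpha>1,\\ \int_0^\infty\log^+\log N(m,\varepsilon)\,d\varepsilon,&\alpha=1,\\0,&\alpha<1.\end{cases}$$
Finally, let $m_h(\xi)=\min(1,|h^{E^t}\xi|)$ and $s(h)=\|m_h\|_{L^\alpha(\mu)}$.

**Theorem 5.1.** *Let $0<\alpha<2$, and let $\omega:(0,1]\to(0,\infty)$ be non-decreasing with $\omega(0+)=0$. Assume one of the following:*

*(a) $E=\mathrm{Id}$, $\tau$ and $\tau^*$ are the Euclidean norm, and $\omega(h)/h$ is non-increasing;*

*(b) $\omega(h)/h^\beta$ is non-increasing for some $\beta<a_1$.*

*Then $X$ has a continuous version with $w_X(h)=O(\omega(h))$ a.s. if and only if*
$$\int_{\tau^*(\xi)>1}\omega\big(1/\tau^*(\xi)\big)^{-\alpha}\mu(d\xi)<\infty\quad\text{and}\quad J(m_h)=O(\omega(h))\ \text{ as }h\to0.\tag{6}$$
*If (6) fails, any continuous version satisfies $\limsup_{h\to0}w_X(h)/\omega(h)=\infty$ a.s.*

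*Proof.* See Appendix D.2.

**Remark 5.1.** For the Euclidean distance, the monotonicity of $\omega(h)/h$ is no restriction. Indeed, $w_f(h)/h\le2w_f(r)/r$ for $r\le h$. Hence $\omega$ and $h\inf_{r\le h}\omega(r)/r$ define the same Hölder class. The second function either satisfies (a) or vanishes, in which case the class contains only constants.

### 5.2. Operator scaling fields

Let $\psi$ be continuous, positive outside $0$, and such that $\psi(r^{E^t}\xi)=r\psi(\xi)$. For $0<H<a_1$, take $\mu(d\xi)=\psi(\xi)^{-\alpha H-q}d\xi$. This gives the fields of [5], for which $X(r^E\cdot)$ and $r^HX$ have the same law. The HFSM corresponds to $d=E=1$ and $\psi=\tau=|\cdot|$. Set
$$\sigma(v)=\Big(\int|e^{i\langle v,\xi\rangle}-1|^\alpha d\mu\Big)^{1/\alpha},\qquad\sigma_*=\max_{\tau(v)\le1}\sigma(v),\qquad c_*=\gamma_\alpha\sigma_*.$$
Here $\gamma_\alpha=0$ for $\alpha<1$, $\gamma_1=1$, and for $1<\alpha<2$,
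$$\gamma_\alpha=\alpha B_\alpha^{1/\alpha}\Big(\frac q{\alpha-1}\Big)^{1-1/\alpha},\qquad B_\alpha=\int_0^\infty\log I_0(r^{-1/\alpha})\,dr,$$
where $I_0(z)=\frac1{2\pi}\int_0^{2\pi}e^{z\cos\theta}d\theta$.

**Theorem 5.2.** *Let $X$ be the continuous version of this field.*

1. *For every $\alpha\in(0,2)$ and every slowly varying $L$, formula (1) holds almost surely, with the convention $0\cdot\infty=0$.*
2. *If $1\le\alpha<2$, then $w_X(h)/(h^H\ell_\alpha(h))\to c_*$ in probability as $h\to0$, and*
$$\liminf_{h\to0}\frac{w_X(h)}{h^H\ell_\alpha(h)}=c_*\quad\text{a.s.}$$

*Proof.* See Appendix D.3.

**Remark 5.2 (the questions of [2]).** If $L$ is monotone or $\alpha<1$, the upper limit in (1) is $0$ or $\infty$ according as the integral converges or diverges. For instance, $h^H|\log h|^{1/\alpha}(\log|\log h|)^\eta$ is a uniform modulus if and only if $\eta>1/\alpha$.

For $\alpha\ge1$, exact moduli do exist, with $L$ not monotone. Write $k=\log1/h$ and take
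$$L(h)=\ell_\alpha(h)\exp\big(\operatorname{dist}(k,\{k_i\})/\sqrt{\ell_\alpha(h)}\big).$$
This function is slowly varying. The integral in (1) converges if $k_i\to\infty$ fast enough, and the upper limit is then $c_*$. Theorem 5.2 also shows that neither condition in (6) can be dropped when $\alpha\geq1$.

**Remark 5.3.** Under the hypothesis of Proposition 5.1 of [4], $\mu$ has a density at most $C\tau^*(\xi)^{-\alpha\beta-q}$ for large $\xi$, with $0<\beta<a_1$. Then $s(h)=O(h^\beta)$. By Theorem 4.2 and Lemma D.1, $w_X(h)=o(h^\beta L(h))$ for every monotone slowly varying $L$ with $\int_0L^{-\alpha}dh/h<\infty$.

Theorems 5.1 and 5.2 also hold, with the same constants, for the complex field $X_{\mathbb C}$ obtained by dropping $\Re$ in (5). This is because each $\Re(e^{i\phi}X_{\mathbb C})$ has the law of $X$, and finitely many $\phi$ approximate the complex modulus.

We do not determine the lower limit for $\alpha<1$. Nor do we treat anisotropic moduli outside case (b).

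## Appendix A: Proof of Proposition 2.1

The $W_n=T_n^{-1/\alpha}V_n$ are the points of a Poisson process, and the number of those with $\|W_n\|>t$ has mean $\Lambda t^{-\alpha}$.

*Assertion 1.* The dichotomy is the zero–one law for stable measures [8]. Change the signs of all terms except the first one whose seminorm exceeds $t$. This preserves the law of $S$, so $1-e^{-\Lambda t^{-\alpha}}\le2\mathbb P(\|S\|>t)$. Letting $t\to\infty$ gives the claim.

*Assertion 2.* Let $S^t=\sum_nW_n\mathbf 1_{\|W_n\|\le t}$. Then $S-S^t$ is a finite sum, independent of $S^t$, and
$$\mathbb E\sum_n\|W_n\|^2\mathbf 1_{\|W_n\|\le t}\le v_t:=\frac{\alpha}{2-\alpha}s^\alpha t^{2-\alpha}.$$
Fix $f$ with $\|f\|<\infty$ and let $F=\|f+S^t\|$. Adding a point $W$ changes $F$ by at most $\|W\|\mathbf 1_{\|W\|\le t}$. The Poincaré inequality for Poisson processes and Wu's inequality [19, Proposition 3.1], the latter applied to $-F$, give
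$$\operatorname{Var}F\le v_t,\qquad\mathbb P(F<\mathbb EF-r)\le\exp\Big(-\frac r{2t}\log\Big(1+\frac{tr}{v_t}\Big)\Big).\tag{7}$$
To justify their use, write the seminorm as the supremum of countably many continuous linear forms. Apply the inequalities to finitely many forms and to the points with $T_n\le R$. Then let $R\to\infty$, in $L^2$, and let the number of forms increase. The means stay bounded because the variances do and $F<\infty$ a.s.

Chebyshev's inequality now gives
$$\mathbb P\big(\big|\|S\|-\mathbb E\|S^t\|\big|>t\big)\le(s/t)^\alpha+v_t/t^2=\frac2{2-\alpha}(s/t)^\alpha.$$
When the right-hand side is less than $1/2$, we get $|M-\mathbb E\|S^t\||\le t$. This proves (3).

Next choose $t$ so that the right-hand side equals $1/4$. Then $v_t\le t^2$, and by symmetry $\mathbb E\|f+S^t\|\ge\mathbb E\|S^t\|\ge M-t$. Conditioning on $f=S-S^t$ and taking $r=xt$ in (7) proves (4). ∎

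## Appendix B: Proof of Theorem 3.1

Since $\rho\le c|\cdot|^{\underline H}$, there are grids $D_j\subset K$ with at most $e^{c'j}$ points and maps $\pi_j:K\to D_j$ such that $\rho(x,\pi_jx)\le2^{-j}$. Choose $k_0$ with $2^{k_0}\ge3\kappa^2$. For $a\in\ell^2$, Proposition 2.1 of [4] gives
$$\mathbb P\Big(\sup_N\Big|\sum_{n\le N}a_ng_n\Big|>t\|a\|_{\ell^2}\Big)\le8e^{-t^2/8}.$$
Condition on $(W_n)$ and $(A_j)$. Apply this bound with $t=C\sqrt{j-k_0}$ to the terms of $S_N(x)-S_N(y)$ with $n\notin A_{j-k_0}$, and bound the other terms absolutely. If $C$ is large, the Borel–Cantelli lemma shows that almost surely, for all large $j$,
$$\sup_N|S_N(x)-S_N(y)|\le C\Theta_{j-k_0}$$
for all $x,y\in D_j\cup D_{j+1}$ with $\rho(x,y)\le2^{k_0-j}$.

Now let $x,y\in K$ satisfy $\rho(x,y)\le2^{-k}$. Then $\rho(\pi_kx,\pi_ky)\le2^{k_0-k}$ and $\rho(\pi_jx,\pi_{j+1}x)\le2^{k_0-j}$, and likewise for $y$. Since $S_N$ is continuous and $\pi_jx\to x$, summing along the two chains gives the stated bound.

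If $\sum_j\Theta_j$ has a finite tail, $(S_N)$ is equicontinuous. It converges almost surely on a countable dense set, hence uniformly. ∎

## Appendix C: Shot noise series

We use the following fact. Let $Y_n\geq 0$ be i.i.d., independent of $(T_n)$, with $\mathbb EY_1^\alpha=s^\alpha\in(0,\infty)$. By the mapping theorem, the decreasing rearrangement of $(T_n^{-1/\alpha}Y_n)$ is $y_i=s\tilde T_i^{-1/\alpha}$, where the $\tilde T_i$ are again Poisson arrival times. The variable $R=\sup_ii/\tilde T_i$ satisfies $\mathbb P(R>x)\le\sum_{i\ge1}(e/x)^i$, so $\mathbb ER^{1/2}<\infty$. Moreover $y_i\le s(R/i)^{1/\alpha}$. Hence, for $j\geq 4$,
$$\sum_{i\le j}y_i+\sqrt j\Big(\sum_{i>j}y_i^2\Big)^{1/2}\le CsR^{1/\alpha}\ell_\alpha(2^{-j}).\tag{8}$$

### C.1. Proof of Theorem 4.1

We may assume that $b'<2$. For $c\in\{b,b'\}$, let $S_N^c=\sum_{n\le N}T_n^{-1/c}V_ng_n$. Apply Theorem 3.1, taking for $A_j$ the indices of the $j$ largest values of $T_n^{-1/c}Y_n$.

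Given $(T_n,V_n)$, the correspondingly rearranged variables $g_{(i)}$ are independent with bounded second moments. Thus $\sum_{i\le n}|g_{(i)}|=O(n)$ a.s. Abel summation gives $\sum_{i\le j}i^{-1/c}|g_{(i)}|=O(\ell_c(2^{-j}))$. As in (8), $\Theta_j=O(\omega(2^{-j})\ell_c(2^{-j}))$. By (2), $(S_N^c)$ converges uniformly and $\sup_Nw_{S_N^c}(h)=O(\omega(h)\ell_c(h))$. This settles the case $a=b$.

In general,
$$\begin{aligned}S_N(x)-S_N(y)={}&\sum_{n\le N}T_n^{1/b-1/\alpha}\cdot T_n^{-1/b}\big(V_n(x)-V_n(y)\big)g_n\\&+\sum_{n\le N}\big(T_n^{1/b'-1/\alpha}-T_n^{1/b'-1/\alpha'}\big)\cdot T_n^{-1/b'}V_n(y)g_n.\end{aligned}$$
In the first sum, the multipliers are non-increasing in $n$ and bounded uniformly in $\alpha$. By Abel summation, this sum is $O(\omega(h)\ell_b(h))$.

In the second sum, the multipliers tend to $0$. Their total variation in $n$ is at most
$$\int_{T_1}^\infty\big|\partial_t\big(t^{1/b'-1/\alpha}-t^{1/b'-1/\alpha'}\big)\big|\,dt\le C|\alpha-\alpha'|,$$
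because $1/\alpha-1/b'$ stays in a compact subset of $(0,\infty)$. Since $(S_N^{b'})$ is uniformly bounded, this sum is $O(|\alpha-\alpha'|)$. Uniform convergence follows from equicontinuity and pointwise convergence. ∎

### C.2. Proof of Theorem 4.2

*Assertion 1.* By symmetry, we may insert independent signs $g_n$ in the series. Take for $A_j$ the indices of the $j$ largest values of $T_n^{-1/\alpha}w_{V_n}(2^{-j})$. By (8), $\mathbb E\Theta_j^p\le C(\omega\ell_\alpha)(2^{-j})^p$. Since $p<1$, (2) gives
$$\Big\|\sum_{j\ge k-k_0}\Theta_j\Big\|_p\le C(\omega\ell_\alpha)(2^{-k}).$$
The bound of Theorem 3.1 holds with probability tending to $1$ as $k\to\infty$. The assertion follows from Markov's inequality.

*Assertion 2.* Fix $\lambda\in(0,1)$ and let $h_j=\lambda^j$. By slow variation, $\sum_jL(h_j)^{-\alpha}<\infty$. By (3), for each $\varepsilon>0$,
$$\sum_j\mathbb P\big(|w_S(h_j)-M(h_j)|>\varepsilon\,\omega(h_j)L(h_j)\big)<\infty.$$
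So the two upper limits agree almost surely along $(h_j)$. Both $w_S$ and $M$ are non-decreasing, and $\omega L$ is regularly varying with some index $\beta>0$. Each full upper limit is therefore at most $\lambda^{-\beta}$ times the corresponding one along $(h_j)$. Let $\lambda\uparrow1$.

If $L$ is monotone, then
$$L(h)^{-\alpha}\log(1/h)\le2\int_h^{\sqrt h}L(r)^{-\alpha}\frac{dr}r\longrightarrow0.$$
Since $1-1/\alpha<1/\alpha$, this gives $\ell_\alpha=o(L)$. ∎

## Appendix D: Harmonizable fields

### D.1. Two lemmas

Let $V$ be the generic term of the stable series (5). For a positive function $\omega$ and a small $h_0$, let $\|f\|_\omega=\sup_{h\le h_0}w_f(h)/\omega(h)$.

**Lemma D.1.** *We have $\mathbb E\,w_V(h)^\alpha\le Cs(h)^\alpha$, and for $h_0$ small enough,*
$$\mathbb E\|V\|_\omega^\alpha\ge c\int_{\tau^*(\xi)\ge1/h_0}\omega(1/\tau^*(\xi))^{-\alpha}\mu(d\xi).$$

*Proof.* Let $f_{\xi,\theta}(u)=\cos(\theta+\langle u,\xi\rangle)$. Any of these seminorms satisfies $\mathbb E\|V\|^\alpha=\iint\|f_{\xi,\theta}\|^\alpha\,\mu(d\xi)\,d\theta/2\pi$. The set $\{\tau\le h\}$ is the image under $h^E$ of the compact set $\{\tau\le1\}$. Hence $w_{f_{\xi,\theta}}(h)\le Cm_h(\xi)$, which gives the first bound.

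For the second, let $h=1/\tau^*(\xi)\le h_0$. Then $\eta=h^{E^t}\xi$ lies in the compact set $\{\tau^*=1\}$. For a small fixed $\varepsilon>0$, the vector $v=\varepsilon h^E\eta/|\eta|^2$ satisfies $\tau(v)\le h$ and $\langle v,\xi\rangle=\varepsilon$. The increment of $f_{\xi,\theta}$ along $v$, taken from the centre of $K$, has modulus $|e^{i\varepsilon}-1|\,|\cos(\theta+\phi)|$ for some $\phi=\phi(\xi)$. Integrating in $\theta$ concludes the proof. ∎

For $m\in L^\alpha(\mu)$, let
$$Y_m(u)=\Re\sum_nr_n^{-1/\alpha}e^{i\theta_n}m(\xi_n)e^{i\langle u,\xi_n\rangle}.$$
This field is stationary, and its law depends only on $|m|$. We use the following theorem of Marcus and Pisier [13] ($\alpha>1$) and Talagrand [18] ($\alpha=1$); see [12, Section 13.3].

*The field $Y_m$ has a continuous version on $K$ if and only if $J(m)<\infty$. In that case, with constants depending only on $\alpha$ and $K$,*
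$$\big\|\sup_K|Y_m|\big\|_p\asymp G(m):=\|m\|_{L^\alpha(\mu)}+J(m).\tag{9}$$

It is usually stated with the weak $L^\alpha$ norm, which is equivalent to $\|\cdot\|_p$ for stable vectors. For $\alpha<1$ it is elementary, since the series converges absolutely. Note that $G$ is homogeneous and non-decreasing in $|m|$.

**Lemma D.2.** *For small $h$, the field $X$ has a continuous version on $K$ if and only if $J(m_h)<\infty$. In that case $\|w_X(h)\|_p\asymp s(h)+J(m_h)$, uniformly in $h$.*

*Proof.* Assume that $J(m_h)<\infty$. Write $X=X'+X''$, where $X'$ collects the points with $|h^{E^t}\xi|>1$. Set
$$m^0=\mathbf 1_{|h^{E^t}\xi|>1},\qquad m^l=i\,(h^{E^t}\xi)_l\,\mathbf 1_{|h^{E^t}\xi|\le1},\quad1\le l\le d.$$
All these functions are bounded in modulus by $m_h$, so the series $Y_{m^l}$ converge uniformly on $K$. We have $X'=Y_{m^0}-Y_{m^0}(0)$, and the derivative of $X''$ along $h^Ee_l$ is $Y_{m^l}$. Thus $X$ is continuous. As $K$ is convex,
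$$w_X(h)\le C\sum_{l=0}^d\sup_K|Y_{m^l}|.$$
The upper bound follows from (9).

Conversely, assume that $X$ is continuous. Choose $\delta>0$ with $\tau(te_l)\le1$ for $|t|\le\delta$ and all $l$. Let $K^-$ be a box with non-empty interior, contained in the interior of $K$. For small $h$ and $u\in K^-$, termwise integration gives
$$\int_0^1\big(X(u+t\delta h^Ee_l)-X(u)\big)dt=Y_{\tilde m^l}(u),$$
where $\tilde m^l=\frac{e^{iz}-1}{iz}-1$ and $z=\delta(h^{E^t}\xi)_l$. So $Y_{\tilde m^l}$ is continuous on $K^-$ and bounded there by $w_X(h)$. Finitely many translates of $K^-$ cover $K$. By stationarity, $Y_{|\tilde m^l|}$ is continuous on $K$ and $\|\sup_K|Y_{|\tilde m^l|}|\|_p\le C\|w_X(h)\|_p$.

Finally, $|\tilde m^l|\ge c\min(1,|z|)$, so $m_h\le C\sum_l|\tilde m^l|$. Applying (9) to $\sum_lY_{|\tilde m^l|}$ gives $G(m_h)\le C\|w_X(h)\|_p$. ∎

### D.2. Proof of Theorem 5.1

*Necessity.* Assume that $X$ is continuous and $\mathbb P(\|X\|_\omega<\infty)>0$. By Proposition 2.1, this probability is $1$, $\mathbb E\|V\|_\omega^\alpha<\infty$, and $\|X\|_\omega\in L^p$. Lemma D.1 gives the first condition in (6), and Lemma D.2 gives the second. This also proves the last sentence of the theorem.

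*Sufficiency.* Assume (6). By Lemma D.2, $X$ is continuous.

We first dispose of case (a) when $\omega(h)/h$ is bounded. Then $\int|\xi|^\alpha d\mu<\infty$, so $s(h)=O(h)$ and $\|w_X(h)\|_p=O(h)$. By the inequality in Remark 5.1 and Fatou's lemma,
$$\sup_hw_X(h)/h\le2\liminf_j2^jw_X(2^{-j})<\infty\quad\text{a.s.}$$
Since $\omega(h)\ge\omega(1)h$, this is the claim.

In the remaining cases we use a discretizing sequence, as in interpolation theory [10]. Put $\nu=1$ in case (a), and fix $\nu\in(\beta,a_1)$ in case (b). Then $\|h^{E^t}\|\le Ch^\nu$ for $h\le1$. We construct $h_j\downarrow0$, starting from a small $h_0$, such that:

(i) $\omega(h_j)$ and $h_j^\nu/\omega(h_j)$ both decrease by at least a fixed factor at each step;

(ii) $\|f\|_\omega\le4\sup_jw_f(h_j)/\omega(h_j)$ for every $f$.

Note that $\omega$ is continuous. In case (b), choose $h_{j+1}$ with $\omega(h_{j+1})=\omega(h_j)/2$. Then (ii) is clear. Also $h_{j+1}\le2^{-1/\beta}h_j$, which gives (i) with the factor $2^{1-\nu/\beta}<1$.

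In case (a), let $h_{j+1}$ be the largest $h$ such that
$$\omega(h)\le\tfrac12\omega(h_j)\qquad\text{and}\qquad h/\omega(h)\le\tfrac12h_j/\omega(h_j).$$
Then (i) holds, and one of these two inequalities is an equality at $h_{j+1}$. Let $h\in[h_{j+1},h_j]$. If the first is an equality, then $w_f(h)/\omega(h)\le2w_f(h_j)/\omega(h_j)$. If the second is, then
$$\frac{w_f(h)}{\omega(h)}\le2\,\frac h{\omega(h)}\,\frac{w_f(h_{j+1})}{h_{j+1}}\le4\,\frac{w_f(h_{j+1})}{\omega(h_{j+1})}.$$
This proves (ii).

Now let $r=\tau^*(\xi)>1$. Then $m_h(\xi)\le C\min(1,(hr)^\nu)$. Split the sum below at $h_j=1/r$. By (i) and the monotonicity of $\omega$ and $h^\nu/\omega$, both parts are dominated by geometric series, so
$$\sum_j\Big(\frac{m_{h_j}(\xi)}{\omega(h_j)}\Big)^\alpha\le C\,\omega(1/r)^{-\alpha}.$$
If $\tau^*(\xi)\le1$, then $m_h(\xi)\le Ch^\nu|\xi|$ and the same sum is at most $C|\xi|^\alpha$. Integrating and using (6), we get
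$$\sum_j\big(s(h_j)/\omega(h_j)\big)^\alpha<\infty.\tag{10}$$

By (6), (10) and Lemma D.2, the median $M(h_j)$ of $w_X(h_j)$ is $O(\omega(h_j))$. By (3), (10) and Lemma D.1,
$$\sum_j\mathbb P\big(w_X(h_j)>M(h_j)+\omega(h_j)\big)<\infty.$$
The Borel–Cantelli lemma and (ii) give $\|X\|_\omega<\infty$ a.s. ∎

### D.3. Proof of Theorem 5.2

*First step: reduction to the median.* By scaling, $s(h)=s(1)h^H$ and $\mu(\tau^*>r)=cr^{-\alpha H}$. By Lemma D.1, Theorem 4.2 applies on every box with $\omega(h)=Ch^H$.

Suppose that the integral in (1) diverges. Lemma D.1 gives $\mathbb E\|V\|_\omega^\alpha=\infty$ for $\omega(h)=h^HL(h)$. By Proposition 2.1, the upper limit is almost surely infinite.

Suppose that it converges. Then $L(h)\to\infty$, so Theorem 4.2 gives (1) when $\alpha<1$. From now on $\alpha\ge1$. We write $k=\log1/h$ and $\ell=\ell_\alpha(h)$. By (3),
$$\frac{w_X(h)-M(h)}{h^H\ell}\longrightarrow0\quad\text{in probability.}\tag{11}$$
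We shall prove that
$$M(h)\sim c_*h^H\ell.\tag{12}$$

Granting (12), formula (1) follows from Theorem 4.2. The convergence in probability follows from (11), and it shows that the lower limit is at most $c_*$. For the reverse inequality, apply (4) at $h_j=\lambda^j$, with $\lambda\in(0,1)$ and $x=\varepsilon\ell_\alpha(h_j)$. Since $x\ge c\varepsilon\log j$, the probabilities are summable. Hence the lower limit along $(h_j)$ is almost surely at least $c_*$. We conclude by monotonicity of $w_X$, letting $\lambda\uparrow1$.

*Second step: a single increment.* Fix $v\ne0$. By scaling and the mapping theorem, the field
$$u\mapsto h^{-H}\sigma(v)^{-1}\big(X(h^E(u+v))-X(h^Eu)\big)$$
has the law of
$$Z_v(u)=\sum_jT_j^{-1/\alpha}\cos(\theta_j+\langle u,\xi_j\rangle).$$
Here the $\theta_j$ are uniform, the $\xi_j$ have density $f_v(\xi)=\sigma(v)^{-\alpha}|e^{i\langle v,\xi\rangle}-1|^\alpha\psi(\xi)^{-\alpha H-q}$, and all these variables are independent of each other and of $(T_j)$.

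Given $(T_j)$, the log-Laplace transform of $Z_v(u)$ is $\Gamma(\lambda)=\sum_j\log I_0(\lambda T_j^{-1/\alpha})$. We have $T_j/j\to1$, and $\log I_0$ is increasing on $(0,\infty)$ with $\log I_0(z)\le\min(z,z^2/4)$. Comparison with an integral gives, almost surely as $\lambda\to\infty$,
$$\Gamma(\lambda)\sim B_\alpha\lambda^\alpha\quad(\alpha>1),\qquad\Gamma(\lambda)\le(1+o(1))\lambda\log\lambda\quad(\alpha=1).\tag{13}$$
For $\alpha>1$, an elementary computation gives $\gamma_\alpha=\inf_{z>0}(q+B_\alpha z^\alpha)/z$.

*Third step: upper bound in (12).* Let $K^+$ be a box containing $K$ in its interior, and let $w_X^+$ be the modulus of continuity on $K^+$. Fix $\varepsilon\in(0,1)$. Choose $\delta>0$ such that $\tau\le\varepsilon$ on $[-\delta,\delta]^d$ and $\sigma\le\sigma_*+\varepsilon$ on $Q=\{\tau\le1\}+[-2\delta,2\delta]^d$.

The set $\mathcal V=Q\cap\delta\mathbb Z^d$ is finite. The set $D=\delta\mathbb Z^d\cap h^{-E}K^+$ has $O(h^{-q})$ points. Approximating points of $K$ by points of $h^ED$ gives, for small $h$,
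$$w_X(h)\le\max_{v\in\mathcal V}\max_{u\in D}\big|X(h^E(u+v))-X(h^Eu)\big|+2w_X^+(\varepsilon h).$$
By Theorem 4.2 and (3), with probability tending to $1$ the last term is at most $C\varepsilon^Hh^H\ell$, where $C$ does not depend on $\varepsilon$.

For $y>\gamma_\alpha$, Chernoff's bound gives
$$\mathbb P\Big(\max_D|Z_v|>y\ell\,\Big|\,(T_j)\Big)\le C\exp\big(qk+\Gamma(\lambda)-\lambda y\ell\big).$$
If $\alpha>1$, take $\lambda=zk^{1/\alpha}$ with $q+B_\alpha z^\alpha<zy$. If $\alpha=1$, take $\lambda=k$. By (13), the right-hand side tends to $0$ a.s. Letting $y\downarrow\gamma_\alpha$ and $\varepsilon\downarrow0$, we obtain $\limsup M(h)/(h^H\ell)\le c_*$.

*Fourth step: lower bound in (12).* Choose $v$ with $\tau(v)\le1$ and $\sigma(v)=\sigma_*$. Fix $\varepsilon\in(0,1)$ and $0<y<\gamma_\alpha$. Since $f_v$ is continuous outside $0$, there is a smooth, compactly supported probability density $\chi$ with $(1-\varepsilon)\chi\le f_v$. By Poisson thinning, $Z_v$ has the law of $(1-\varepsilon)^{1/\alpha}Z+Z'$. Here $Z$ is defined like $Z_v$ but with frequencies $\xi_j$ of density $\chi$, and $Z'$ is symmetric and independent of $Z$. We now use the variables $(T_j,\theta_j,\xi_j)$ of $Z$ and condition on $(T_j)$.

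Let $K^-$ be as in Lemma D.2, and let $D=k^2\mathbb Z^d\cap h^{-E}K^-$. Since $\|h^E\|k^2\to0$, a volume count shows that $N=\operatorname{card}D$ satisfies $\log N\sim qk$. For small $h$ and $u\in D$, both $h^Eu$ and $h^E(u+v)$ belong to $K$.

Set $n=\lfloor k^2\rfloor$ if $\alpha>1$, and $n=\lfloor k/\log k\rfloor$ if $\alpha=1$. Let $P$ be the normalized Haar measure of the set
$$\mathcal A=\Big\{\vartheta\in(\mathbb R/2\pi\mathbb Z)^n:\ \sum_{j\le n}T_j^{-1/\alpha}\cos\vartheta_j>y\ell\Big\}.$$
We claim that $NP\to\infty$ a.s.

If $\alpha=1$, then $\sum_{j\le n}1/T_j\sim\log k$. So for large $k$, $\mathcal A$ contains the set where $\cos\vartheta_j\ge(1+y)/2$ for all $j$. Hence $P\ge e^{-O(n)}=e^{-o(k)}$.

If $\alpha>1$, the terms with $j>n$ contribute $O(k^{2-2/\alpha})=o(k)$ to $\Gamma(zk^{1/\alpha})$. By (13), for every real $z$,
$$\frac1k\sum_{j\le n}\log I_0\big(zk^{1/\alpha}T_j^{-1/\alpha}\big)\longrightarrow B_\alpha|z|^\alpha.$$
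This limit is finite and differentiable. The Gärtner–Ellis theorem [7, Theorem 2.3.6] therefore gives
$$\liminf k^{-1}\log P\ge-\sup_z\big(zy-B_\alpha|z|^\alpha\big)>-q,$$
where the last inequality holds because $y<\gamma_\alpha$. The claim is proved.

For $u\in D$, the vector $\Phi(u)=(\theta_j+\langle u,\xi_j\rangle)_{j\le n}$ is uniform on the torus and independent of $(\xi_j)$. If $u\ne u'$ in $D$, then $|u-u'|\ge k^2$. The Fourier coefficient of order $l\ne0$ of the law of $\langle u-u',\xi_j\rangle$ modulo $2\pi$ is $\hat\chi(l(u-u'))=O(l^{-2}k^{-4})$. So this law has density at most $1+Ck^{-4}$ with respect to Haar measure. It follows that $(\Phi(u),\Phi(u'))$ has density at most $(1+Ck^{-4})^n=1+o(1)$.

The number $U$ of points $u\in D$ with $\Phi(u)\in\mathcal A$ thus satisfies
$$\mathbb EU=NP,\qquad\mathbb EU^2\le NP+(1+o(1))(NP)^2.$$
Hence $\mathbb P(U>0)\to1$.

On $\{U>0\}$, select the first such $u$ in a fixed order. Given $(T_j)$ and $(\theta_j,\xi_j)_{j\le n}$, the contribution at $u$ of $Z'$ and of the terms of $Z$ with $j>n$ is symmetric. It is therefore non-negative with probability at least $1/2$. Consequently,
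$$\mathbb P\big(w_X(h)\ge(1-\varepsilon)^{1/\alpha}y\,\sigma_*h^H\ell\big)\ge\tfrac12-o(1).$$
By (11), $\liminf M(h)/(h^H\ell)\ge(1-\varepsilon)^{1/\alpha}y\sigma_*$. Letting $\varepsilon\downarrow0$ and $y\uparrow\gamma_\alpha$ proves (12), and with it the theorem. ∎
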